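\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\og}{\overline{g}}
\newcommand{\otau}{\overline{\tau}}
\newcommand{\onabla}{\overline{\nabla}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}

\numberwithin{equation}{section}

\begin{document}

\title[The biharmonic stress-energy tensor]{The biharmonic stress-energy tensor by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Loubeau, Montaldo and Oniciuc proved that the first variation of the
bienergy with respect to the domain metric is given by Jiang's
stress-energy tensor. We obtain their theorem by completing a square
and integrating by parts once, without computing the variation of the
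connection or of the tension field. The same identity shows that, in
dimension four, a critical metric minimizes the bienergy among the
metrics with the same volume element.
\end{abstract}

\maketitle

\section{Introduction}

Since Hilbert~\cite{DH}, the {\it stress-energy} tensor of a
functional has been obtained by differentiating it with respect to the
metric of the domain. For the energy
$E(\phi)=\frac12\int_M|d\phi|^2\,v_g$ of a map $\phi:(M,g)\to(N,h)$,
the outcome is the tensor $\frac12|d\phi|^2g-\phi^*h$ of Baird and
Eells~\cite{BE}, as was shown by Sanini~\cite{AS}. This computation is
short because the integrand contains no derivative of $g$.

The {\it bienergy}
$$
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g
$$
does contain such derivatives, since the tension field
$\tau(\phi)=\trace\nabla d\phi$ involves the Levi-Civita connection of
$g$. Jiang~\cite{GYJ} found that the tensor
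\begin{equation}\label{eq:S2}
\begin{split}
S_2(X,Y)={}&\Big(\frac12|\tau(\phi)|^2
+\langle d\phi,\nabla\tau(\phi)\rangle\Big)\langle X,Y\rangle\\
&-\langle d\phi(X),\nabla_Y\tau(\phi)\rangle
-\langle d\phi(Y),\nabla_X\tau(\phi)\rangle
\end{split}
\end{equation}
is divergence free at the critical points of $E_2$, the
{\it biharmonic} maps. Loubeau, Montaldo and Oniciuc~\cite{LMO} then
proved that $S_2$ is the stress-energy tensor of $E_2$ in Hilbert's
sense (Theorem~2.3 of the arXiv version).

Their proof differentiates the Christoffel symbols, deduces the
variation of $\tau(\phi)$, and integrates by parts to remove the
derivatives of the variation tensor. The later derivations known to us
take the same route: see Anselli~\cite{AA} for the bienergy,
Branding~\cite{VB} for polyharmonic maps, Mouffoki and Mohammed
Cherif~\cite{MC} for the $p$-bienergy and, most recently,
Cao~\cite{XC} for a general class of tension energies.

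Here we integrate by parts {\it before} differentiating. In
Section~\ref{sec:EL} we show that, up to the integral of the square of
the change in $\tau(\phi)$, the bienergy has an integrand which is
algebraic in the metric (Lemma~\ref{lem:square}). The square does not
contribute at first order, so the theorem of~\cite{LMO} becomes a
computation of the same kind as Sanini's (Theorem~\ref{thm:main}).

The device of lowering the order of a squared Laplacian is an old one.
It underlies the mixed formulation of the biharmonic equation by
Ciarlet and Raviart~\cite{CR}, and the auxiliary fields of
higher-derivative field theory. The closest precedent we know is due to
Gibbons, Pope and Solodukhin~\cite[Section~4.1.1]{GPS}, who introduce
the auxiliary field $\psi=\Box\phi$ to compute the energy-momentum
tensor of the action $\int(\Box\phi)^2$ of a scalar field. Our
contribution is to apply this idea to maps into an arbitrary Riemannian
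manifold, in the form of an exact identity comparing two metrics, so
that no second field has to be varied.

As the remainder in this identity is nonnegative, it also gives a lower
bound for the bienergy. Section~\ref{sec:min}, which is not needed for
the main theorem, uses it to show that certain critical metrics are
minima.

\medskip
\noindent{\it Conventions}. All objects are smooth, and $M$ is a
compact manifold of dimension $m$ without boundary. We regard $v_g$ as
the Riemannian measure, so $M$ need not be orientable. Repeated indices
are summed. For symmetric $(0,2)$-tensors we write
$\trace_g\sigma=g^{ij}\sigma_{ij}$ and
$\langle\sigma,\omega\rangle=g^{ia}g^{jb}\sigma_{ij}\omega_{ab}$. On
the bundle $\phi^{-1}TN$, the symbols $\langle\,,\rangle$ and $\nabla$
stand for the metric and the connection pulled back from $(N,h)$.
Neither depends on the metric of $M$.

\section{The Euler-Lagrange equation for metrics}\label{sec:EL}

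Fix a map $\phi:M\to(N,h)$ and, for each Riemannian metric $g$ on $M$,
put
$$
F(g)=\frac12\int_M|\tau_g(\phi)|^2\,v_g,
$$
where $\tau_g(\phi)$ is the tension field computed with $g$. All these
tension fields are sections of the same bundle $\phi^{-1}TN$.

Now fix $g$ as well, write $\tau=\tau_g(\phi)$, and define
$$
P(X,Y)=\frac12\big(\langle d\phi(X),\nabla_Y\tau\rangle
+\langle d\phi(Y),\nabla_X\tau\rangle\big).
$$
Since $\trace_gP=\langle d\phi,\nabla\tau\rangle$,
formula~\eqref{eq:S2} reads
\begin{equation}\label{eq:S2P}
S_2=\Big(\frac12|\tau|^2+\trace_gP\Big)g-2P.
\end{equation}
The section $\tau$ and the tensor $P$ are kept fixed in what follows.

\begin{lemma}\label{lem:square}
For any Riemannian metric $\og$ on $M$, with $\otau=\tau_{\og}(\phi)$,
\begin{equation}\label{eq:square}
F(\og)=-\int_M\Big(\frac12|\tau|^2+\trace_{\og}P\Big)\,v_{\og}
+\frac12\int_M|\otau-\tau|^2\,v_{\og}.
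\end{equation}
\end{lemma}

\begin{proof}
Let $\onabla$ be the connection induced by $\og$, and let $\theta$ be
the one-form $\theta(X)=\langle d\phi(X),\tau\rangle$. By the Leibniz
rule,
$$
(\onabla_X\theta)(Y)=\langle\onabla d\phi(X,Y),\tau\rangle
+\langle d\phi(Y),\nabla_X\tau\rangle .
$$
The $\og$-trace of this equality is
$\Div_{\og}\theta=\langle\otau,\tau\rangle+\trace_{\og}P$, so the
divergence theorem gives
$$
\int_M\langle\otau,\tau\rangle\,v_{\og}
=-\int_M\trace_{\og}P\;v_{\og}.
$$
It remains to integrate the identity
$\frac12|\otau|^2=\langle\otau,\tau\rangle-\frac12|\tau|^2
+\frac12|\otau-\tau|^2$ against $v_{\og}$.
\end{proof}

Let $\{g_t\}$ be a smooth family of Riemannian metrics with $g_0=g$.
Write $\delta=\frac{d}{dt}\big|_{t=0}$ and $\omega=\delta(g_t)$.

\begin{theorem}[\cite{LMO}]\label{thm:main}
For every smooth map $\phi:(M,g)\to(N,h)$, $M$ compact, and every such
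family $\{g_t\}$,
$$
\delta(F(g_t))=-\frac12\int_M\langle S_2,\omega\rangle\,v_g .
$$
\end{theorem}

\begin{proof}
Take $\og=g_t$ in~\eqref{eq:square}. The section
$\tau_{g_t}(\phi)-\tau$ is smooth in $(x,t)$ and vanishes at $t=0$, so
the last integral is $O(t^2)$ and only the first one has to be
differentiated. The derivatives of the inverse and of the determinant
of the matrix $((g_t)_{ij})$ give
$$
\delta(\trace_{g_t}P)=-\langle P,\omega\rangle,\qquad
\delta(v_{g_t})=\frac12\langle g,\omega\rangle\,v_g .
$$
Hence
$$
\delta(F(g_t))=\int_M\Big[\langle P,\omega\rangle
-\frac12\Big(\frac12|\tau|^2+\trace_gP\Big)
\langle g,\omega\rangle\Big]\,v_g,
$$
and, by~\eqref{eq:S2P}, the integrand is
$-\frac12\langle S_2,\omega\rangle$.
\end{proof}

In particular, choosing $g_t=g+tS_2$ for small $t$, we see that $g$ is
a critical point of $F$ if and only if $S_2=0$.

\begin{remark}
The proof in~\cite{LMO} also needs the variations of $g^{ij}$ and
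$v_g$, and the formula for $\Div_{\og}\theta$ in the case $\og=g$.
Using this last formula for $g_t$ replaces all the rest of that proof,
namely:
\begin{itemize}
\item[a)] the variation of the Christoffel symbols and of the tension
field, which brings in the vector field
$(\Div\omega)^\sharp-\frac12\grad(\trace\omega)$;
\item[b)] the two integrations by parts which remove this vector
field;
\item[c)] the final cancellation of the terms in
$\langle\tau,\nabla d\phi\rangle$.
\end{itemize}
In the argument above, no covariant derivative of $\omega$ ever
appears.
\end{remark}

\section{Critical metrics as minima}\label{sec:min}

On a compact domain of dimension $m\neq4$, a map with $S_2=0$ is
harmonic, whereas in dimension four every pseudo-umbilical Riemannian
immersion has $S_2=0$ (see~\cite{GYJ,LMO}). Recall that a Riemannian
immersion is {\it pseudo-umbilical} if
$\langle\nabla d\phi(X,Y),\tau\rangle=\frac1m|\tau|^2\langle X,Y\rangle$
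for all $X,Y$. For these maps, Lemma~\ref{lem:square} yields a global
statement.

\begin{proposition}
Let $\phi:(M^m,g)\to(N,h)$, $M$ compact, satisfy one of the following:
\begin{itemize}
\item[a)] $m=4$ and $S_2=0$;
\item[b)] $\phi$ is a pseudo-umbilical Riemannian immersion.
\end{itemize}
Then $F(\og)\geq F(g)$ for every metric $\og$ with $v_{\og}=v_g$. If
equality holds, then $\og=g$ at every point where $\tau\neq0$.
\end{proposition}

\begin{proof}
We first check that $P=-\frac1m|\tau|^2g$. In case a), the trace
of~\eqref{eq:S2P} gives $\trace_gP=-|\tau|^2$, and substituting this
back into~\eqref{eq:S2P} gives $P=-\frac14|\tau|^2g$. In case b),
$\tau$ is normal, so differentiating $\langle d\phi(X),\tau\rangle=0$
gives $P(X,Y)=-\langle\nabla d\phi(X,Y),\tau\rangle$, and the claim is
the definition of pseudo-umbilicity.

Since $v_{\og}=v_g$, formula~\eqref{eq:square} becomes
$$
F(\og)-F(g)=\int_M|\tau|^2\Big(\frac1m\trace_{\og}g-1\Big)\,v_g
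+\frac12\int_M|\otau-\tau|^2\,v_g .
$$
The eigenvalues of $g$ with respect to $\og$ are positive and their
product is $1$. By the inequality of arithmetic and geometric means,
$\frac1m\trace_{\og}g\geq1$, with equality exactly at the points where
$\og=g$. Both assertions follow.
\end{proof}

\end{document}
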